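\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{Theorem}{Theorem}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}

\allowdisplaybreaks

\DeclareMathOperator{\des}{des}
\DeclareMathOperator{\ides}{ides}
\DeclareMathOperator{\lides}{lides}
\DeclareMathOperator{\Des}{Des}
\DeclareMathOperator{\IDes}{IDes}
\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator{\coinv}{coinv}
\DeclareMathOperator{\maj}{maj}
\DeclareMathOperator{\imaj}{imaj}
\DeclareMathOperator{\fid}{fid}
\DeclareMathOperator{\first}{first}
\DeclareMathOperator{\Min}{Min}
\DeclareMathOperator{\Max}{Max}
\newcommand{\RS}{\mathrm{RS}}
\newcommand{\AndI}{\mathrm{And}^{I}}
\newcommand{\AndII}{\mathrm{And}^{I\!I}}
\newcommand{\Sym}{\mathfrak{S}}
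\newcommand{\cU}{\mathcal{U}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\qb}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}

\title[Inverse descent sets of Andr\'e and simsun permutations]{Inverse descent sets of Andr\'e and simsun permutations: a bijection and its optimality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Han, Ji and Xiong proved that the number of inverse descents has the same distribution on the Andr\'e I, Andr\'e II and simsun permutations of any given tree shape, and they asked for a direct bijective proof for the two kinds of Andr\'e permutations. We give such a bijection. It preserves the number of inverse descents of every subtree, and its effect on the inverse major index and on the first inverse descent is explicit. We then determine all statistics of the inverse descent set, independent of the length, that are equidistributed for every shape. For Andr\'e I and Andr\'e II permutations they are the functions of the size of this set. For Andr\'e I and simsun permutations they are the functions of its size and its least element. The bijection comes from a code for arbitrary permutations, which also extends the theorem of Han, Ji and Xiong to the whole symmetric group.
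\end{abstract}

\maketitle

\section{Introduction}

The \emph{Euler numbers} $E_n$, given by $\sum_{n\ge0}E_nx^n/n!=\sec x+\tan x$, have been known since Andr\'e \cite{Andre} to count the alternating permutations of $[n]=\{1,\dots,n\}$. This paper concerns three other families counted by $E_n$: the two kinds of Andr\'e permutations of Foata and Sch\"utzenberger \cite{FSch} (see also \cite{FSt}), and the simsun permutations of Simion and Sundaram \cite{Sundaram}.

A \emph{permutation} is a word of distinct positive integers, and $\Sym_n$ is the set of permutations of $[n]$. The \emph{reduction} of a permutation replaces its $i$th smallest letter by $i$. Words of length at most one are Andr\'e permutations of both kinds. A longer permutation $\tau\,m\,\tau'$ with least letter $m$ is \emph{Andr\'e I} (resp.\ \emph{Andr\'e II}) if $\tau$ and $\tau'$ are, and $\tau'$ contains the largest (resp.\ smallest) letter of $\tau\tau'$. Following \cite{HJX}, we call $\sigma\in\Sym_n$ \emph{simsun} if $\sigma_n=n$ and, for every $i$, the subword formed by $1,\dots,i$ has no double descent, that is, no three adjacent letters in decreasing order. These three subsets of $\Sym_n$ are written $\AndI_n$, $\AndII_n$ and $\RS_n$. For example,
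\begin{align*}
\AndI_4=\RS_4&=\{1234,\ 1324,\ 2134,\ 2314,\ 3124\},\\
\AndII_4&=\{1234,\ 1423,\ 3124,\ 3412,\ 4123\},
\end{align*}
while $\RS_5$ is obtained from $\AndI_5$ by replacing $32415$ with $42315$.

For $\sigma\in\Sym_n$, let $\Des(\sigma)=\{i:\sigma_i>\sigma_{i+1}\}$ and $\IDes(\sigma)=\Des(\sigma^{-1})$. Thus $x$ is an \emph{inverse descent} when $x+1$ stands to the left of $x$. The sizes of these two sets are $\des(\sigma)$ and $\ides(\sigma)$, and their sums are $\maj(\sigma)$ and $\imaj(\sigma)$. The \emph{first inverse descent} is $\fid(\sigma)=\min\IDes(\sigma)$, where $\min\emptyset=\infty$.

The \emph{increasing binary tree} of $\sigma=\tau\,m\,\tau'$ has root $m$, and its left and right subtrees are the trees of $\tau$ and $\tau'$. Erasing the labels gives the \emph{shape} of $\sigma$, which determines $\Des(\sigma)$. We write $\AndI(T)$, $\AndII(T)$ and $\RS(T)$ for the members of the three families with shape $T$.

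Chow and Shiu \cite{CS} showed that $\des$ is equidistributed over $\AndI_n$ and $\RS_n$. Han, Ji and Xiong \cite[Theorems 1 and 7]{HJX} proved that $\ides$ is equidistributed over $\AndI(T)$, $\AndII(T)$ and $\RS(T)$ for each $T$, and hence that $(\ides,\des,\maj)$ is equidistributed over the three families. They related $\RS(T)$ to $\AndII(T)$ by a bijection $\Omega$. They related $\AndI(T)$ to $\AndII(T)$ by counting shuffles, and asked for a direct bijection in this case. Their later paper \cite{HJX2} gives recurrences for $(\des,\maj,\inv)$. Other bijections between these families, designed for statistics such as the first and last letters, are due to Foata and Han \cite{FH16} and to Lin, Wen and Yan \cite{LWY}. As far as we know, the question of \cite{HJX} has remained open.

For a vertex $v$ of the shape of $\sigma$, let $\sigma^v$ be the reduction of the factor of $\sigma$ carried by the subtree rooted at $v$, and put
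\[
d_v(\sigma)=\ides(\sigma^v),\qquad \lides(\sigma)=\sum_{v\text{ a left child}}d_v(\sigma).
\]
Our first result answers the question in a refined form.

\begin{Theorem}\label{th:main}
For $n\ge1$ there are explicit bijections
\[
\AndI_n\xrightarrow{\ \Theta\ }\RS_n\xrightarrow{\ \Omega\ }\AndII_n,\qquad \sigma\longmapsto\sigma'\longmapsto\sigma'',
\]
such that $\sigma$, $\sigma'$ and $\sigma''$ have the same shape and
\begin{gather}
d_v(\sigma)=d_v(\sigma')=d_v(\sigma'')\quad\text{for every vertex }v,\label{eq:m1}\\
\fid(\sigma)=\fid(\sigma')=\fid(\sigma'')-1,\label{eq:m2}\\
\imaj(\sigma)+\lides(\sigma)=\imaj(\sigma')=\imaj(\sigma'')-\ides(\sigma'').\label{eq:m3}
\end{gather}
In particular, the following three statistics have the same distribution:
\[
\begin{array}{ll}
(\ides,\ \des,\ \maj,\ \fid,\ \imaj+\lides)&\text{on }\AndI_n,\\[2pt]
(\ides,\ \des,\ \maj,\ \fid,\ \imaj)&\text{on }\RS_n,\\[2pt]
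(\ides,\ \des,\ \maj,\ \fid-1,\ \imaj-\ides)&\text{on }\AndII_n.
\end{array}
\]
\end{Theorem}

Both maps come from a single construction. The second turns out to be the bijection $\Omega$ of \cite{HJX} (Remark \ref{rem:omega}), so the new map is $\Theta$.

It is shown in \cite{HJX} that $\Omega$ translates the whole set $\IDes$ by one. How much of this set can be retained when Andr\'e I permutations are involved? The next theorem shows that Theorem \ref{th:main} retains as much as possible.

\begin{Theorem}\label{th:opt}
Let $f$ be any map defined on the finite sets of positive integers.
\begin{itemize}
\item[(a)] The statistic $f\circ\IDes$ is equidistributed over $\AndI(T)$ and $\AndII(T)$ for every shape $T$ if and only if $f(S)$ depends only on $|S|$.
\item[(b)] It is equidistributed over $\AndI(T)$ and $\RS(T)$ for every shape $T$ if and only if $f(S)$ depends only on $|S|$ and $\min S$.
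\end{itemize}
\end{Theorem}

If only shapes of one size $n$ are used, the conclusions still hold for the sets with $\max S+2|S|<n$ (Proposition \ref{prop:range}). They do not hold in general for all the sets that occur, as we show by an example with $n=9$ (Proposition \ref{prop:nine}). We do not classify such exceptions.

The symmetry between the two kinds of Andr\'e permutations extends to all of $\Sym_n$. Call a vertex with two children a \emph{fork}. Let $\Min(\sigma)$ (resp.\ $\Max(\sigma)$) be the set of forks $v$ of the shape such that the smallest (resp.\ largest) label strictly below $v$ lies in the left subtree of $v$.

\begin{Theorem}\label{th:sym}
Let $n\ge1$.
\begin{itemize}
\item[(a)] There is an explicit involution on $\Sym_n$ that preserves the shape and every $d_v$, and exchanges $\Min$ and $\Max$.
\item[(b)] For a map $f$ on the subsets of $[n-1]$, the triples $(\mathrm{shape},\Min,f\circ\IDes)$ and $(\mathrm{shape},\Max,f\circ\IDes)$ are equidistributed over $\Sym_n$ if and only if $f(S)$ depends only on $|S|$.
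\end{itemize}
\end{Theorem}

The proofs run as follows. We encode a permutation by its shape and by two binary words $A_v$, $B_v$ at each fork $v$. These words can be chosen independently once the numbers $d_v$ are fixed, which also gives a product formula for the joint distribution of $\Min$, $\Max$ and $\imaj$ (Section \ref{sec:trees}). The Andr\'e I condition says that each $A_v$ ends with $0$, and the Andr\'e II condition says that each $A_v$ begins with $0$. Our bijections simply rotate these words (Section \ref{sec:code}). Theorems \ref{th:opt} and \ref{th:sym}(b) are proved in Section \ref{sec:opt}.

The code rests on the following result about ordinary permutations. For $\sigma\in\Sym_j$ and $\tau\in\Sym_k$, let $\sigma\lozenge\tau$ be the set of all $\mu\in\Sym_{j+k+1}$ whose factors to the left and to the right of $1$ reduce to $\sigma$ and $\tau$, as in \cite{HJX}. For a binary word $W$, let $\inv(W)$ and $\coinv(W)$ count its subsequences $10$ and $01$ respectively. Let $\first(W)$ be the position of its first $1$, or $\infty$ if there is none.

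\begin{Theorem}\label{th:local}
Let $j,k\ge1$, $\sigma\in\Sym_j$, $\tau\in\Sym_k$, $r=\ides(\sigma)$ and $s=\ides(\tau)$. There is an explicit bijection $\Gamma$ from $\sigma\lozenge\tau$ onto the pairs $(A,B)$ of binary words, of lengths $k+1+r-s$ and $j-1-r+s$, that have $j$ ones in total. If $\Gamma(\mu)=(A,B)$ and $d=\ides(\mu)$, then:
\begin{enumerate}
\item $A$ has $d-s$ ones and $B$ has $d-r-1$ zeros;
\item $A$ begins (resp.\ ends) with $1$ if and only if the letter $2$ (resp.\ $j+k+1$) stands to the left of $1$ in $\mu$;
\item $\imaj(\mu)=\imaj(\sigma)+\imaj(\tau)+s+(d-r)(d-s)+\coinv(A)+\inv(B)$;
\item $\fid(\mu)=\min\{\first(A),\,1+\fid(\tau)\}$.
\end{enumerate}
\end{Theorem}

After taking inverses, Theorem \ref{th:local} refines a case of Stanley's shuffle theorem \cite{Stanley72}, which is also the starting point of the theory of shuffle compatibility \cite{BJS,GZ,Grinberg}. That theorem has bijective proofs by Goulden \cite{Goulden}, Stadler \cite{Stadler}, and Ji and Zhang \cite{JZ}. The idea of encoding a shuffle by two objects, one for each Gaussian polynomial in Stanley's formula, belongs to this earlier work. In \cite{JZ} and \cite{HJX} the two objects are partitions, and conditions on the ends of the shuffle become bounds on their parts. In particular, the enumeration by $(\ides,\imaj)$ that follows from (1)--(3), with at most one end of $A$ prescribed, is contained in \cite[Theorem 12]{HJX}. The map $\Gamma$ needs no insertion procedure, and our proof does not use these results.

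\section{Increasing binary trees}\label{sec:trees}

In this section we describe the three families by means of $\Min$ and $\Max$, and we use Theorem \ref{th:local} to encode all permutations of a given shape.

The \emph{spine} of a binary tree consists of the root, its right child, the right child of that vertex, and so on. Let $\cU_n$ be the set of unlabeled binary trees with $n$ vertices in which every vertex with a left child is a fork. The following descriptions are known in equivalent forms \cite{CS,FH01,HJX,HJX2}.

\begin{Proposition}\label{prop:char}
Every permutation in $\AndI_n$, $\AndII_n$ or $\RS_n$ has its shape in $\cU_n$. A permutation $\sigma$ with shape in $\cU_n$ is
\begin{itemize}
\item Andr\'e I if and only if $\Max(\sigma)=\emptyset$;
\item Andr\'e II if and only if $\Min(\sigma)=\emptyset$;
\item simsun if and only if $\Max(\sigma)$ contains no fork on the spine and $\Min(\sigma)$ contains no fork off the spine.
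\end{itemize}
\end{Proposition}

\begin{proof}
For Andr\'e permutations this restates the definition. A letter is the middle of a double descent exactly when its vertex is off the spine and has a left child but no right child. The tree of the subword on $[i]$ is obtained by deleting the labels greater than $i$. So all these subwords avoid double descents if and only if every vertex off the spine that has a left child also has a right child, with a smaller label than the left child. Finally, $\sigma_n=n$ if and only if the spine ends in a leaf and none of its forks lies in $\Max(\sigma)$.
\end{proof}

Now let $T$ be any binary tree. The \emph{profile} of a permutation $\sigma$ of shape $T$ is the vector $\mathbf d=(d_v(\sigma))_{v\in T}$. Let $\Sym(T,\mathbf d)$ be the set of permutations with shape $T$ and profile $\mathbf d$. For a vertex $v$, let $j_v$ and $k_v$ be the sizes of its left and right subtrees. Let $r_v$ and $s_v$ be the entries of $\mathbf d$ at its left and right children, with the value $0$ for a missing child. Put
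\begin{gather*}
a_v=k_v+1+r_v-s_v,\qquad b_v=j_v-1-r_v+s_v,\qquad p_v=d_v-s_v,\\
c(T,\mathbf d)=\sum_{v\in T}\bigl(s_v+(d_v-r_v)(d_v-s_v)\bigr).
\end{gather*}
At a fork we have $s_v\le k_v-1$, so $a_v\ge2$. The \emph{code} of $\sigma$ is the family of pairs $(A_v,B_v)=\Gamma(\sigma^v)$, where $v$ runs over the forks of $T$.

\begin{Theorem}\label{th:code}
Let $\mathbf d$ be the profile of some permutation of shape $T$. The code is a bijection from $\Sym(T,\mathbf d)$ onto the set of all families $(A_v,B_v)$ in which $A_v$ has length $a_v$ and $p_v$ ones, and $B_v$ has length $b_v$ and $d_v-r_v-1$ zeros. Moreover:
\begin{enumerate}
\item a fork $v$ lies in $\Min(\sigma)$ (resp.\ $\Max(\sigma)$) if and only if $A_v$ begins (resp.\ ends) with $1$;
\item $\imaj(\sigma)=c(T,\mathbf d)+\sum_{v\text{ a fork}}\bigl(\coinv(A_v)+\inv(B_v)\bigr)$;
\item if $T\in\cU_n$ has spine $v_1,v_2,\dots$, starting at the root, then
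\[
\fid(\sigma)=\min\{i-1+\first(A_{v_i}): v_i\text{ is a fork}\}.
\]
\end{enumerate}
\end{Theorem}

\begin{proof}
We use induction on the size of $T$, the case of one vertex being trivial. Let $v$ be the root.

Suppose that $v$ has one child $u$. Then $\sigma$ is determined by $\sigma^u$, which is arbitrary of its shape. If $u$ is a right child, then $\IDes(\sigma)=\IDes(\sigma^u)+1$. Hence $d_v=s_v$, and in passing from $\sigma^u$ to $\sigma$ the statistic $\imaj$ grows by $s_v$ and $\fid$ grows by $1$. If $u$ is a left child, then $\IDes(\sigma)=\{1\}\cup(\IDes(\sigma^u)+1)$. Hence $d_v=r_v+1$, and $\imaj$ grows by $r_v+1$. In both cases the growth of $\imaj$ is the term of $v$ in $c(T,\mathbf d)$.

Suppose that $v$ is a fork with children $u$ and $u'$. By Theorem \ref{th:local}, choosing $\sigma\in\Sym(T,\mathbf d)$ amounts to choosing $\sigma^u$ and $\sigma^{u'}$ with the prescribed shapes and profiles, together with a pair $(A_v,B_v)$ as in the statement. The set of such pairs depends only on $T$ and $\mathbf d$, and not on the choice of $\sigma^u$ and $\sigma^{u'}$. This proves bijectivity. Assertions (1)--(3) follow from parts (2)--(4) of Theorem \ref{th:local}.
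\end{proof}

Write $\qb{a}{p}$ for the Gaussian polynomial in $q$, which is zero unless $0\le p\le a$. It counts the binary words of length $a$ with $p$ ones, or with $p$ zeros, by either $\inv$ or $\coinv$ \cite[Section 1.7]{EC1}.

\begin{Corollary}\label{cor:product}
For $T$ and $\mathbf d$ as in Theorem \ref{th:code},
\[
\sum_{\sigma\in\Sym(T,\mathbf d)}q^{\imaj(\sigma)}\prod_{v\in\Min(\sigma)}x_v\prod_{v\in\Max(\sigma)}y_v
=q^{c(T,\mathbf d)}\prod_{v\text{ a fork}}\qb{b_v}{d_v-r_v-1}G_v,
\]
where
\[
G_v=q^{p_v}\qb{a_v-2}{p_v}+\bigl(x_v+q^{a_v-1}y_v\bigr)\qb{a_v-2}{p_v-1}+q^{a_v-p_v}x_vy_v\qb{a_v-2}{p_v-2}.
\]
\end{Corollary}

\begin{proof}
According as $A_v$ has the form $0W0$, $1W0$, $0W1$ or $1W1$, the difference $\coinv(A_v)-\coinv(W)$ is $p_v$, $0$, $a_v-1$ or $a_v-p_v$. Now apply Theorem \ref{th:code}.
\end{proof}

\section{Bijections on ordinary permutations}\label{sec:code}

We first deduce Theorems \ref{th:main} and \ref{th:sym}(a) from the code. We then construct $\Gamma$ and prove Theorem \ref{th:local}.

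\begin{Definition}[The maps $\Theta$ and $\Omega$]
For a set $F$ of forks of $T$, let $\rho_F$ be the bijection of each set $\Sym(T,\mathbf d)$ that acts on codes as follows: for every $v\in F$, move the last letter of $A_v$ to the front, and leave all other words unchanged. Put $\Theta=\rho_F$ when $F$ is the set of forks off the spine, and $\Omega=\rho_F$ when $F$ is the set of forks on the spine.
\end{Definition}

\begin{proof}[Proof of Theorem \ref{th:main}]
Fix $T\in\cU_n$. By Theorem \ref{th:code}(1), a fork $v\in F$ lies in $\Min(\rho_F\sigma)$ if and only if it lies in $\Max(\sigma)$. For a fork outside $F$, membership in $\Min$ and in $\Max$ is unchanged. By Proposition \ref{prop:char}, $\Theta$ therefore maps $\AndI(T)$ onto $\RS(T)$, and $\Omega$ maps $\RS(T)$ onto $\AndII(T)$. Both maps preserve the profile, which is \eqref{eq:m1}.

Each rotation performed here moves a $0$ from the end of $A_v$ to the front. It raises $\first(A_v)$ by $1$ and $\coinv(A_v)$ by $d_v-s_v$. Since $\Theta$ changes no word on the spine and $\Omega$ rotates all the words $A_v$ there, Theorem \ref{th:code}(3) gives \eqref{eq:m2}.

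Partition $T$ into maximal chains in which each vertex is the right child of the preceding one. One chain is the spine, and each of the others starts at a left child. On the chain starting at $u$, the sum of $d_v-s_v$ telescopes to $d_u$. A vertex of $T$ that is not a fork has no left child, so it has $d_v=s_v$. Hence the sum of $d_v-s_v$ over the forks off the spine is $\lides(\sigma)$, and the sum over the forks on the spine is $\ides(\sigma)$. Theorem \ref{th:code}(2) now gives \eqref{eq:m3}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:sym}(a)]
Interchange the first and last letters of every word $A_v$, and apply Theorem \ref{th:code}.
\end{proof}

We turn to Theorem \ref{th:local}. Keep its notation and put $n=j+k+1$.

\begin{Definition}[The map $\Gamma$]
Let $\mu\in\sigma\lozenge\tau$. A letter $x\in[n]$ is \emph{left} if it stands to the left of $1$ in $\mu$, and \emph{right} otherwise. In particular $1$ is right. The letter $x$ is \emph{falling} if there is a larger letter on the same side, and the least such letter stands to the left of $x$. Split $[n]$ into the two classes
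\begin{align*}
\cA&=\{\text{left falling letters}\}\cup\{\text{right non-falling letters}\},\\
\cB&=\{\text{left non-falling letters}\}\cup\{\text{right falling letters}\}.
\end{align*}
The \emph{bit} of $x$ is $\varepsilon_x=1$ if $x+1$ is a left letter, and $\varepsilon_x=0$ otherwise. In particular $\varepsilon_n=0$.

Let $A$ be the word of bits of the letters of $\cA$, taken in increasing order. The largest left letter lies in $\cB$, and all bits from that letter onward are $0$. So the corresponding word for $\cB$ has the form $B0$. We set $\Gamma(\mu)=(A,B)$.
\end{Definition}

\begin{proof}[Proof of Theorem \ref{th:local}]
Let $O=\{x:\varepsilon_x=1\}$, so that $|O|=j$. Let
\[
\ell(x)=|\{y\in O:y<x\}|,
\]
which is the number of left letters not exceeding $x$. A left letter $x$ reduces to the letter $\ell(x)$ of $\sigma$, and a right letter $x>1$ reduces to the letter $x-\ell(x)-1$ of $\tau$. Therefore
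\begin{equation}\label{eq:fall}
x\text{ is falling}\iff
\begin{cases}
\ell(x)\in\IDes(\sigma)&\text{if $x$ is left},\\
x-\ell(x)-1\in\IDes(\tau)&\text{if $x$ is right}.
\end{cases}
\end{equation}
There are thus $r$ left and $s$ right falling letters, and $A$ and $B$ have the stated lengths.

To recover $\mu$ from $(A,B)$, suppose that the sides of $1,\dots,x$ are known. Then \eqref{eq:fall} determines the class of $x$. The bit $\varepsilon_x$ is the first unread letter of $A$ or of $B0$, according to this class, and it gives the side of $x+1$. The sides of all the letters determine $\mu$, so $\Gamma$ is injective. Its domain and its target both have $\binom{j+k}{j}$ elements, so it is bijective.

\smallskip
(1) Let $x<n$. If $x$ and $x+1$ are on the same side, then $x$ is an inverse descent exactly when it is falling. If they are on different sides, then $x$ is an inverse descent exactly when it is right. Checking the four kinds of letters, we obtain
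\begin{equation}\label{eq:ides}
\IDes(\mu)=(\cA\cap O)\cup\{\text{right letters of }\cB\}.
\end{equation}
So $A$ has $p=d-s$ ones. Consequently $B$ has $p'=j-p$ ones and $d-r-1$ zeros.

\smallskip
(2) Since $1\in\cA$, the first letter of $A$ is $\varepsilon_1$, which is $1$ exactly when $2$ is left. If $n$ is right, then $n\in\cA$ and $A$ ends with $\varepsilon_n=0$. If $n$ is left, then $n\in\cB$. In that case the largest right letter $y$ lies in $\cA$ and $\varepsilon_y=\dots=\varepsilon_{n-1}=1$, so $A$ ends with $1$.

\smallskip
(3) By \eqref{eq:fall},
\[
\imaj(\sigma)=\binom{j+1}{2}-\sum_{y\in\cB\text{ left}}\ell(y),\qquad
\imaj(\tau)+s=\sum_{y\in\cB\text{ right}}\bigl(y-\ell(y)\bigr).
\]
Together with \eqref{eq:ides}, this gives
\begin{equation}\label{eq:diff}
\imaj(\mu)-\imaj(\sigma)-\imaj(\tau)-s=\sum_{x\in\cA\cap O}x+\sum_{y\in\cB}\ell(y)-\binom{j+1}{2}.
\end{equation}
Consider the pairs $(x,y)\in O\times[n]$. The first sum counts those with $x\in\cA$ and $y\le x$. The second counts those with $y\in\cB$ and $y>x$. We sort the counted pairs by the classes of $x$ and $y$.
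\begin{itemize}
\item The pairs with $x,y\in\cA$ contribute $\binom{p+1}{2}+\coinv(A)$.
\item The pairs with $x,y\in\cB$ contribute $\binom{p'}{2}+\inv(B0)=\binom{p'+1}{2}+\inv(B)$.
\item Every pair with $x\in\cA\cap O$ and $y\in\cB$ is counted exactly once. These contribute $p|\cB|=pp'+p(d-r)$.
\end{itemize}
Since $\binom{p+1}{2}+\binom{p'+1}{2}+pp'=\binom{j+1}{2}$, the right side of \eqref{eq:diff} equals $(d-s)(d-r)+\coinv(A)+\inv(B)$.

\smallskip
(4) Let $x=\min O$ and $t=1+\fid(\tau)$. The letters $1,\dots,x$ are right, and $y\le x$ is falling if and only if $y-1\in\IDes(\tau)$. If $x<t$, then $1,\dots,x\in\cA$, and \eqref{eq:ides} gives $\fid(\mu)=x=\first(A)$. If $x\ge t$, then $1,\dots,t-1$ lie in $\cA$ and have bit $0$, while $t$ is a right letter of $\cB$. Hence $\fid(\mu)=t\le\first(A)$.
\end{proof}

For example, the Andr\'e I permutation $42513768$ lies in $213\,\lozenge\,1324$. Its falling letters are $2$ and $6$, and we have
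\[
\begin{array}{c|cccccccc}
x&1&2&3&4&5&6&7&8\\ \hline
\text{side}&R&L&R&L&L&R&R&R\\
\text{class}&\cA&\cA&\cA&\cB&\cB&\cB&\cA&\cA\\
\varepsilon_x&1&0&1&1&0&0&0&0
\end{array}
\]
So the root has $A=10100$ and $B=10$. The other two forks $u$ and $u'$ carry the factors $425$ and $768$, and their words $B$ are empty. Here $\lides=1$. Applying $\Theta$ and then $\Omega$ gives the following table.
\[
\begin{array}{c|c|ccc|cc}
&&A_u&A_{\mathrm{root}}&A_{u'}&\IDes&\imaj\\ \hline
\text{Andr\'e I}&42513768&10&10100&10&\{1,3,6\}&10\\
\text{simsun}&52314768&01&10100&10&\{1,4,6\}&11\\
\text{Andr\'e II}&63412857&01&01010&01&\{2,5,7\}&14
\end{array}
\]

\begin{Remark}\label{rem:omega}
Let $\Omega_0\colon\RS(T)\to\AndII(T)$ be the bijection of \cite[Theorem 17]{HJX}. It adds $1$ to every label off the spine, and it replaces the spine labels $z_1<\dots<z_m$ by $1,z_1+1,\dots,z_{m-1}+1$. The proof of \cite[Proposition 21]{HJX} shows that
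\begin{equation}\label{eq:shift}
\IDes(\Omega_0\sigma)=\IDes(\sigma)+1.
\end{equation}
We claim that $\Omega_0=\Omega$ on $\RS(T)$. We have $(\Omega_0\sigma)^v=\sigma^v$ for $v$ off the spine and $(\Omega_0\sigma)^v=\Omega_0(\sigma^v)$ for $v$ on the spine, so it suffices to examine a fork at the root. By \eqref{eq:fall} and \eqref{eq:shift}, for $x<n$ the letter $x+1$ of $\Omega_0\sigma$ has the same side, class and bit as the letter $x$ of $\sigma$. The letter $n$ of $\sigma$ and the letter $1$ of $\Omega_0\sigma$ both have class $\cA$ and bit $0$. So $A$ is rotated and $B$ is unchanged.
\end{Remark}

\section{Statistics of the inverse descent set}\label{sec:opt}

The ``if'' parts of Theorems \ref{th:opt} and \ref{th:sym}(b) follow from Theorems \ref{th:main} and \ref{th:sym}(a). This section proves the converses.

We identify $S\subseteq[n-1]$ with the word of length $n-1$ whose $i$th letter is $\bb$ if $i\in S$ and $\ba$ otherwise. Let $w(\sigma)$ be the word of $\IDes(\sigma)$. Write $[T_1,T_2]$ for the binary tree with left subtree $T_1$ and right subtree $T_2$, and $\bullet$ for the tree with one vertex. If a nonempty factor $\pi'$ reduces to $\pi$, then for permutations of $[n]$ of the indicated forms we have
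\begin{equation}\label{eq:words}
\begin{aligned}
w(1\,\pi')&=\ba\,w(\pi),&\qquad w(\pi'\,1)&=\bb\,w(\pi),\\
w(\pi'\,1\,n)&=\bb\,w(\pi)\,\ba,& w(\pi'\,1\,2)&=\ba\bb\,w(\pi).
\end{aligned}
\end{equation}

\begin{proof}[Proof of Theorem \ref{th:sym}(b)]
Assume that the two triples are equidistributed. Let $u$ and $u'$ be words of total length $n-3$. A shape without forks belongs to exactly one permutation. By the first line of \eqref{eq:words}, some such shape $T'$ has the word $u'$. Start from $[T',\bullet]$ and, reading $u$ from right to left, add a new root with only a right child for each $\ba$ and with only a left child for each $\bb$.

The resulting shape has one fork. It has exactly one permutation with $\Max=\emptyset$ and exactly one with $\Min=\emptyset$. By \eqref{eq:words}, their words are $u\bb u'\ba$ and $u\ba\bb u'$. Hence
\[
f(u\,\ba\bb\,u')=f(u\,\bb\,u'\,\ba).
\]
This replacement lowers the number of subsequences $\ba\bb$. Repeating it turns every word with $m$ letters $\bb$ into $\bb^m\ba^{n-1-m}$.
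\end{proof}

For Andr\'e permutations these shapes are not all available, and we use differences of shapes as well. For $T\in\cU_n$, let $I_T$, $J_T$ and $R_T$ be the sums of $w(\sigma)$ over $\AndI(T)$, $\AndII(T)$ and $\RS(T)$, taken in the free algebra $\mathbb Z\langle\ba,\bb\rangle$. Let $P_n$ be the $\mathbb Z$-span of the pairs $(I_T,J_T)$ with $T\in\cU_n$. Thus $(1,1)\in P_1$.

\begin{Proposition}\label{prop:ops}
The linear maps
\[
\alpha(X,Y)=(\ba X,\,\ba Y),\quad
\beta(X,Y)=(\bb X\ba,\,\ba\bb Y),\quad
\gamma(X,Y)=(\bb\ba\ba X,\,\ba\bb\ba Y)
\]
send $P_n$ into $P_{n+1}$, $P_{n+2}$ and $P_{n+3}$ respectively.
\end{Proposition}

\begin{proof}
Let $T\in\cU_n$. By \eqref{eq:words}, $\alpha(I_T,J_T)$ and $\beta(I_T,J_T)$ are the pairs of the trees $[\emptyset,T]$ and $[T,\bullet]$. We show that
\[
\gamma(I_T,J_T)=(I_{T_1}-I_{T_2},\,J_{T_1}-J_{T_2}),\qquad T_1=[\bullet,[\emptyset,T]],\quad T_2=[\emptyset,[\bullet,T]].
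\]
Permutations of shape $T_1$ have the form $x\,1\,y\,\pi'$, and those of shape $T_2$ have the form $1\,x\,2\,\pi'$, where $\pi'$ has shape $T$. The injection $1\,x\,2\,\pi'\mapsto x\,1\,2\,\pi'$ preserves $\IDes$, because $x\ge3$.

For either shape, the Andr\'e I condition is that $\pi'$ is Andr\'e I and $x\ne n+3$. So the injection maps $\AndI(T_2)$ into $\AndI(T_1)$ and misses exactly the permutations $2\,1\,3\,\pi'$. Their words sum to $\bb\ba\ba I_T$.

The Andr\'e II condition is that $\pi'$ is Andr\'e II, together with $y=2$ for $T_1$ and $x\ne3$ for $T_2$. So the injection maps $\AndII(T_2)$ into $\AndII(T_1)$ and misses exactly the permutations $3\,1\,2\,\pi'$. Their words sum to $\ba\bb\ba J_T$.
\end{proof}

Call a nonempty set $S$ \emph{$n$-short} if $\max S+2|S|<n$. Every nonempty finite set is $n$-short for all large $n$, so the next proposition completes the proof of Theorem \ref{th:opt}.

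\begin{Proposition}\label{prop:range}
Fix $n$, and let $f$ be a map on the subsets of $[n-1]$.
\begin{itemize}
\item[(a)] If $f\circ\IDes$ is equidistributed over $\AndI(T)$ and $\AndII(T)$ for every $T\in\cU_n$, then on $n$-short sets $f(S)$ depends only on $|S|$.
\item[(b)] If it is equidistributed over $\AndI(T)$ and $\RS(T)$ for every $T\in\cU_n$, then on $n$-short sets $f(S)$ depends only on $|S|$ and $\min S$.
\end{itemize}
\end{Proposition}

\begin{proof}
(a) By treating each value of $f$ separately, we may assume that $f$ takes values in $\{0,1\}$. Extend $f$ linearly to combinations of words. The hypothesis says that $f(X)=f(Y)$ for all $(X,Y)\in P_n$.

Describe $S=\{t_1<\dots<t_m\}$ by its \emph{gaps} $g_1=t_1$ and $g_i=t_i-t_{i-1}$. Let $E\subseteq\{2,\dots,m\}$ contain every $i\ge2$ with $g_i\le2$. Let $S^E$ be the set obtained by adding $1$ to $g_1$ and to each $g_i$ with $i\in E$. We claim that
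\begin{equation}\label{eq:move}
f(S)=f(S^E)\qquad\text{whenever } S^E\subseteq[n-1].
\end{equation}
Put $e=n-1-\max S^E$. For $2\le i\le m$, put $\delta_i=\beta\alpha^{g_i-1}$ if $i\in E$ and $\delta_i=\gamma\alpha^{g_i-3}$ otherwise. By Proposition \ref{prop:ops}, the pair
\[
\alpha^{g_1-1}\,\delta_2\cdots\delta_m\,\beta\,\alpha^{e}(1,1)
\]
lies in $P_n$. Each $\delta_i$ prefixes $\bb\ba^{g_i-1}$ to the first component. To the second it prefixes $\ba\bb\ba^{g_i-1}$ if $i\in E$, and $\ba\bb\ba^{g_i-2}$ otherwise. Only letters $\ba$ are ever appended on the right. So the two components are the words of $S$ and $S^E$, which proves \eqref{eq:move}.

Let $S$ be $n$-short. Apply \eqref{eq:move} twice with $E=\{2,\dots,m\}$. The maximum grows by $2m$, so we reach a subset of $[n-1]$ whose gaps are all at least $3$. In such a set, any gap $g_i>3$ can be lowered by one without changing $f$. For $i=1$, apply \eqref{eq:move} backward with $E=\emptyset$. For $i\ge2$, apply it backward with $E=\{i\}$ and then forward with $E=\emptyset$. It follows that $f(S)=f(\{3,6,\dots,3m\})$.

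\smallskip
(b) There is nothing to prove for sets with one element. Fix $i$ with $1\le i\le n-2$ and put $n_0=n-i-1$. For $T_0\in\cU_{n_0}$, let $T\in\cU_n$ be obtained from $[T_0,\bullet]$ by adding $i-1$ successive roots, each with only a right child. By Proposition \ref{prop:char} and \eqref{eq:words},
\[
I_T=\ba^{i-1}\bb\,I_{T_0}\,\ba,\qquad R_T=\ba^{i-1}\bb\,J_{T_0}\,\ba.
\]
Hence the map $S_0\mapsto f(\{i\}\cup(S_0+i))$ satisfies the hypothesis of (a) for $n_0$. If $S=\{i\}\cup(S_0+i)$ is $n$-short and $S_0\neq\emptyset$, then $S_0$ is $n_0$-short. Part (a) now gives the result.
\end{proof}

We end by showing that some restriction on the sets is needed in both parts of Proposition \ref{prop:range}, even if one considers only sets that occur as inverse descent sets in the three families.

\begin{Proposition}\label{prop:nine}
Let $f$ be $1$ on the sets
\begin{align*}
S_1&=\{1,2,5,6,7\},& S_2&=\{1,3,4,5,6\},\\
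S_3&=\{1,4,5,6,7\},& S_4&=\{2,5,6,7,8\},
\end{align*}
and $0$ on all other sets. Then $f\circ\IDes$ is equidistributed over $\AndI(T)$, $\AndII(T)$ and $\RS(T)$ for every $T\in\cU_9$, but on $\AndI_9$ it is not a function of $(\ides,\fid)$.
\end{Proposition}

\begin{proof}
We claim that the permutations with value $1$ are exactly the following.
\[
\begin{array}{l|cc}
\AndI_9&328174659&726581439\\
\RS_9&827163549&827361549\\
\AndII_9&938172645&938471625
\end{array}
\]
One checks directly that they belong to the indicated families, that they have value $1$, and that the three entries in each column have the same shape. Also $326154879\in\AndI_9$ has inverse descent set $\{1,2,4,5,7\}$, and hence value $0$. So it remains to show that the table is complete.

The set $S_4$ cannot occur in $\AndI_9$ or $\RS_9$, whose members end with $9$. The sets $S_1$, $S_2$, $S_3$ cannot occur in $\AndII_9$, where $2$ stands to the right of $1$. By \eqref{eq:shift}, the third row therefore follows from the second.

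Let $\sigma$ be simsun, and suppose that $y,y-1,\dots,x+1$ occur in this order. In the subword on $[y]$, these letters form blocks separated by the $x$ smaller letters. As there is no double descent, a block followed by a smaller letter has length at most one, and a final block has length at most two. So $y-x\le x+2$. This excludes $S_1$, by taking $(x,y)=(0,3)$, and $S_2$, by taking $(x,y)=(2,7)$. For $S_3$ we have equality with $(x,y)=(3,8)$. Thus $\sigma$ is determined by its subword on $[3]$, which is $213$ or $231$. This gives the second row.

Let $\sigma$ be Andr\'e I. It has no double descent, and the factor carried by any subtree ends with its largest letter. Suppose that $\IDes(\sigma)$ is $S_1$ or $S_3$. Then $8,7,\dots,y$ occur in this order, with $y=5$ or $y=4$ respectively. At most one of these letters lies on the spine, and at most one lies in each left subtree attached to the spine. The only other letters that can lie on the spine are $1$, $y-1$ and the leaf $9$, so there are at most three such subtrees. This excludes $S_3$. For $S_1$ it forces the spine $1,4,5,9$ and $\sigma=328174659$.

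Finally, suppose that $\IDes(\sigma)=S_2$. Then $7,6,5,4,3$ occur in this order, and $2$ stands to the left of $1$. If $8$ stood to the right of $1$, then at most one of these five letters would precede $1$, at most two would lie between $1$ and $8$, and at most one would lie between $8$ and $9$. This is impossible. So $8$ stands to the left of $1$, and immediately precedes it. Now at most one of the five letters precedes $2$, at most two lie between $2$ and $8$, and at most two lie between $1$ and $9$. Hence $\sigma=726581439$.
\end{proof}

\end{document}
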